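\documentclass[11pt]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eS}{\mathsf S}
\newcommand{\eC}{\mathsf C}
\newcommand{\eD}{\mathsf D}
\newcommand{\eE}{\mathsf E}
\newcommand{\cN}{\mathcal N}
\newcommand{\tb}{\tilde b}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\CT}{CT}

\title{The corner free energies of the square lattice Ising model\\ on polygons with boundary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate the corner free energy, i.e.\ the constant term in $\log Z$, of the anisotropic square lattice Ising ferromagnet on any large polygon whose sides follow the lattice axes or diagonals. The polygon may have re-entrant corners and holes, and each side carries its own magnetic field. The fields are arbitrary for $T>T_c$ and non-negative for $T<T_c$. Every corner is described by one explicit series, in which the opening angle and the two fields are parameters. The rectangle with zero fields and $T<T_c$ gives back Baxter's formula. As $T\to T_c$ we obtain the Cardy--Peschel logarithm for each angle, together with the exponents $1/16$ and $1/2$ for a change of boundary condition.
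\end{abstract}

\noindent{\bf KEY WORDS:} Statistical mechanics, Ising model, corner free energies, boundary fields, corner transfer matrices

\tableofcontents

\section{Introduction}

Vernier and Jacobsen \cite{VJ} used series expansions to conjecture product formulae for the corner free energies of several solvable lattice models. Baxter \cite{Bax17} derived their formula for the square lattice Ising model and extended it to unequal interactions. His result is for a rectangle, with free boundaries, in the ordered phase.

Suppose instead that the lattice fills a polygon $P$, magnified by a large integer $L$, and that a magnetic field acts along each side. Away from criticality one expects
\begin{equation}\label{form}
\beta^{-1}\log Z=-L^2|P|\,f_b-\sum_{\text{sides}}\ell\,f_s-f_c+O(e^{-\gamma L}),
\end{equation}
where $\beta=1/k_BT$, $|P|$ is the area, $\ell$ is the number of sites along a side, and $\gamma>0$. The bulk free energy $f_b$ is Onsager's \cite{Ons}. The surface free energy $f_s$ is a property of a half-plane, depending on the direction and field of the side. For sides along the axes it was found by McCoy and Wu \cite{MW}. Our concern is with $f_c$, the one term that does not come from a translation-invariant problem.

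Here we prove (\ref{form}) and calculate $f_c$ for all polygons with horizontal, vertical and diagonal sides, at all $T\ne T_c$. The corners range from $45^\circ$ to $315^\circ$. The only restriction on the fields is that below $T_c$ they must not compete in sign. The result is stated in section~\ref{sec:result}. We know of no earlier formula for a re-entrant corner, or for a corner between two general boundary fields.

Hucht \cite{Hucht} has also solved the rectangle with free boundaries, and has stated a product formula for its isotropic corner free energy above $T_c$. Baxter \cite{Bax20} has conjectured formulae for the convex corners of the triangular lattice, with free boundaries and $T<T_c$. Abraham and Macio{\l}ek \cite{AM} treated surface fields at a right-angled corner in their work on the filling transition.

We use Kaufman's spinors \cite{Kau}, as Baxter did, but apply them to corner transfer matrices \cite[Ch.~13]{book}. A corner then becomes the scalar product of two boundary vectors, weighted by a power of one diagonal matrix. This picture, and its fermion modes, come from the vertex operator approach \cite{Foda,JKKKM}, which Davies and Peschel \cite{DP} applied to Ising corner magnetizations. The treatment of a field by a reflection relation goes back to Ghoshal and Zamolodchikov \cite{GZ}. We do not assume the picture, but derive it from the finite lattice in sections~\ref{sec:ctm} and~\ref{sec:bdy}.

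In section~\ref{sec:W} the square of the scalar product is reduced to a determinant times a contour integral. The integrand is an elliptic analogue of Malyuzhinets' solution for diffraction by a wedge \cite{Mal}. We evaluate the integral from its symmetries, much as in the inversion relation method of \cite[\S7]{Bax17}, except that here the necessary analyticity is proved.

\section{The Ising model partition function}

Let $P$ be a compact connected region bounded by finitely many disjoint simple polygons. Its vertices lie in $\mathbb Z^2$, and its sides are horizontal, vertical or of slope $\pm1$. We allow vertices of angle $180^\circ$. The sites are the points of $(\mathbb Z+\frac12)^2$ in $LP$, including those on the boundary. The edges are the unit segments that join two sites and lie in $LP$.

Each side has a real field $h$. A diagonal side applies it to the sites that lie on that side. A horizontal or vertical side applies it, for each of its unit segments, to the site at distance $\frac12$ inside the midpoint. A site at a corner may thus receive two fields. With $H,H'>0$, the partition function is
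\begin{equation}
Z=\sum_\sigma\exp\Big(H\sum_{\text{vertical}}\sigma_i\sigma_j+H'\sum_{\text{horizontal}}\sigma_i\sigma_j+\sum_{\text{sides}}h\sum_i\sigma_i\Big).
\end{equation}
A side is free if $h=0$. A horizontal side has the plus boundary condition if $h=H$.

\subsection{Elliptic parametrization}

Put $\kappa=(\sinh2H\sinh2H')^{-1}$. We treat both phases together by defining
\[
\begin{array}{lllll}
T<T_c:&\epsilon=1,&k=\kappa,&(\eS,\eC,\eD)=(\sn,\cn,\dn),&\cN=\{1,2,3,\dots\},\\[2pt]
T>T_c:&\epsilon=-1,&k=1/\kappa,&(\eS,\eC,\eD)=(k\sn,\dn,\cn),&\cN=\{\frac12,\frac32,\frac52,\dots\}.
\end{array}
\]
The Jacobi functions have modulus $k<1$ and quarter periods $K,K'$. In either phase $\eS,\eC,\eD$ obey the usual addition formulae, and the formulae for a shift by $iK'$, with $\kappa$ in place of the modulus. We write
\[
q=e^{-\pi K'/K},\qquad p=q^{1/2},\qquad [x]=x+x^{-1},
\]
\[
(x;q)=\prod_{n\ge0}(1-xq^n),\qquad \vartheta(x;q)=(x;q)(q/x;q).
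\]
Define $v\in(0,iK')$ by
\begin{equation}\label{defv}
\sinh2H=\frac{i}{\kappa\,\eS(v)},\qquad \sinh2H'=-i\,\eS(v).
\end{equation}
Interchanging $H$ and $H'$ replaces $v$ by $\bar v=iK'-v$.

The axes and diagonals through a vertex divide the plane into eight octants. We give the angle $\pi|v|/2K'$ to those next to a horizontal axis, and $\pi|\bar v|/2K'$ to the others. The angle $\theta$ of a corner is the sum over the octants it contains. This is the ordinary angle if $H=H'$, or if the corner is a multiple of $90^\circ$.

To a side with field $h$ we attach the solution $a$, with $|\mathrm{Im}\,a|\le K'$, of
\begin{equation}\label{defa}
\eD(a)=\tanh h\times
\begin{cases}
\Big(\dfrac{\cosh2H+\coth2H'}{\cosh2H-1}\Big)^{1/2}&\text{for a horizontal side},\\[8pt]
(1+\kappa)^{1/2}&\text{for a diagonal side}.
\end{cases}
\end{equation}
For a vertical side, interchange $H$ and $H'$ in the first line. Set
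\begin{equation}
A^\nu=e^{i\pi\nu a/K},\qquad \phi_m=\frac{[A^m]+1+\epsilon(-1)^m}{[p^m]}.
\end{equation}
The numbers $[A^\nu]$, $\nu\in\cN$, and $\phi_m$ do not depend on the choice of solution. We take $|A|\ge1$. For a second side we write $a',A',\phi'_m$.

\subsection{The result}\label{sec:result}

With $y=q^{\theta/\pi}$, let
\begin{align}
\Sigma&=\sum_{\nu\in\cN}\frac{y^\nu\,[A^\nu]\,[A'^\nu]}{\nu\,[q^\nu]\,(1-y^{2\nu})},\label{Sigma}\\
\log\Delta&=-\sum_{m=1}^\infty\frac{2y^m\phi_m\phi'_m+y^{2m}(\phi_m^2+\phi_m'^2-\phi_{2m}-\phi'_{2m})}{2m\,(1-y^{2m})},\label{Delta}\\
w(\theta;a,a')&=\half(\Sigma+\log\Delta).\label{defw}
\end{align}
For $T<T_c$ the two series are to be added term by term. We shall see that $w$ then converges in all the cases below.

\begin{theorem}
Let $T>T_c$ with arbitrary real fields, or $T<T_c$ with all fields non-negative. Then (\ref{form}) holds, with
\begin{equation}\label{main}
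-\beta f_c=\delta\log2+\chi\sum_{\nu\in\cN}\log(1+q^{2\nu})+\sum_{\rm corners}w(\theta;a,a')-\sum_{\rm sides}w(\pi;a,a).
\end{equation}
Here $a,a'$ belong to the two sides that meet at the corner, and $\chi$ is one minus the number of holes in $P$. The number $\delta$ is $1$ if $T<T_c$ and all the fields vanish, and is $0$ otherwise.
\end{theorem}

The form (\ref{form}) is established in Appendix~A. Sections \ref{sec:ctm}--\ref{sec:corner} determine $f_c$. Throughout, $C$ and $\gamma$ are positive constants independent of $L$.

\section{The corner transfer matrix}\label{sec:ctm}

\subsection{Spinor operators}

On a row of $L$ spins, let $s_j$ multiply by spin $j$, let $c_j$ reverse it, and let $\Pi=c_1\cdots c_L$. Define
\[
\psi_j=c_1\cdots c_{j-1}s_j,\qquad \psi'_j=\psi_jc_j,\qquad \eta_j=\half(\psi_j-\psi'_j),\qquad \eta_j^T=\half(\psi_j+\psi'_j).
\]
The $\eta_j$ are fermion annihilation operators. For $T<T_c$ put $s_{L+1}=1$ and $\psi_{L+1}=\Pi$. For $T>T_c$ put $s_{L+1}=\psi_{L+1}=0$. Then $c_j=\psi_j\psi'_j$ and $s_js_{j+1}=\psi'_j\psi_{j+1}$. We call any linear combination $X$ of the $\psi_j,\psi'_j$ a \emph{spinor}, and measure it by the $\ell^1$ or $\ell^2$ norm of its coefficients.

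Consider the octant between a horizontal ray and a diagonal ray, cut off after $L$ columns. Its $m$th row contains the sites $j\ge m$. Its transfer matrix is
\begin{equation}
U=V^{1/2}U_0,\qquad U_0=V'_1\,V_2V'_2\,V_3V'_3\cdots V_LV'_L,
\end{equation}
where
\[
V_m=\prod_{j=m}^L(e^H+e^{-H}c_j),\qquad V'_m=\prod_{j=m}^Le^{H's_js_{j+1}},\qquad V=V_1 .
\]
The right index of $U$ is the set of spins on the diagonal. The factor $V^{1/2}$ supplies half of each edge that crosses the horizontal ray. The outer boundary is plus for $T<T_c$ and free for $T>T_c$. The other octants are obtained by transposing $U$, by interchanging $H$ and $H'$, or both.

\subsection{Plane waves}

Write $\eS_0,\eC_0,\eD_0$ for the values at $v/2$, and $\eS,\eC,\eD$ for those at a variable $r$. From (\ref{defv}),
\begin{equation}\label{halfv}
e^{-2H}=-i\kappa\eS_0\eC_0/\eD_0,\qquad e^{-2H}\tanh H'=-\kappa\eS_0^2 .
\end{equation}
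Put $r_\pm=r\pm v/2$ and $N=1-\kappa^2\eS_0^2\eS^2$, and define
\begin{equation}\label{zg}
z(r)=\kappa\eS(r_-)\eS(r_+)=\frac{\kappa(\eS^2-\eS_0^2)}{N},\qquad
g(r)=(1-\kappa^2\eS_0^4)^{1/2}\,\frac{\eD+i\kappa\eS\eC}{N},
\end{equation}
\begin{equation}
\Psi_v(r)=\sum_{j\ge1}z(r)^{j-1}\big\{g(r)\,\eta_j^T+g(-r)\,\eta_j\big\}.
\end{equation}
We use $\Psi_v$ on a horizontal ray, $\Psi_{\bar v}$ on a vertical ray, and $\Psi_0$ on a diagonal ray.

Let $\zeta=e^{i\pi r/K}$. We write $\eD\at\zeta$ for $\eD(r)$ regarded as a function of $\zeta$, and similarly for other functions. For $T>T_c$ the variable is really $\zeta^{1/2}$. The even function $z$ maps the annulus $\mathbb A=\{p\le|\zeta|\le1/p\}$ two-to-one onto the closed unit disc.

For the moment take the ray to be infinite. The addition formula for $\eD$ gives
\[
g(r)g(-r')+g(-r)g(r')=2\eD(r-r')\{1-z(r)z(r')\},
\]
so $\{\Psi_v(r),\Psi_v(r')\}=2\eD(r-r')$ inside $\mathbb A$. The Fourier series of $\eD$ has the form
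\[
\eD\at\zeta=e_0^2+2\sum_{\nu\in\cN}e_\nu^2[\zeta^\nu],\qquad e_\nu^2=\text{const}/[q^\nu],\quad e_\nu>0,
\]
with $e_0>0$ for $T<T_c$. For $T>T_c$ this term, and the terms in $b_0,\alpha_0,\xi_0$ below, are absent. Hence
\begin{equation}\label{modes}
\Psi_v(r)=e_0b_0+2\sum_{\nu\in\cN}e_\nu\,(b_\nu^T\zeta^\nu+b_\nu\zeta^{-\nu}),
\end{equation}
where the $b_\nu=b_\nu(v)$ are real fermion annihilation operators, $b_0$ anticommutes with them, and $b_0^2=1$. Their coefficients decay exponentially in $j$.

We call $\hat X=\frac12\{X,\Psi_v(r)\}$ the \emph{symbol} of the spinor $X$. The symbols of $b_\nu^T$, $b_\nu$, $b_0$ are $e_\nu\zeta^{-\nu}$, $e_\nu\zeta^\nu$, $e_0$. Any symbol has the form $g(r)F_1(z)+g(-r)F_2(z)$, where $F_1,F_2$ generate the coefficients of $X$. If it vanishes, then replacing $r$ by $-r$ shows that $F_1=F_2=0$. So the modes in (\ref{modes}) are complete in $\ell^2$.

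We now pass $\Psi_v$ through $U$. Put $z'=\eS(r_-)/\eS(r_+)$, $t=(\tanh H)^{1/2}$ and
\[
x_1=\eD(r_-),\quad x_2=i\kappa\eS(r_-)\eC(r_+),\quad x_3=z'\eD(r_+),\quad x_4=i\kappa\eS(r_-)\eC(r_-).
\]
The addition formulae and (\ref{halfv}) give the first two of the relations
\begin{equation}\label{xg}
x_1+x_2=g(r)/t,\quad x_1-x_2=t\,g(-r),\quad x_3+x_4=z't\,g(r),\quad x_3-x_4=z'g(-r)/t .
\end{equation}
The last two follow by negating $r$. Therefore
\[
x_3+x_4=z'\tanh H\,(x_1+x_2),\qquad \tanh H\,(x_3-x_4)=z'(x_1-x_2).
\]
The substitution $(r,v)\to(\frac12iK'-r,\bar v)$ takes $(x_1,x_2,x_3,x_4,z,z',H)$ to $(x_1,x_3,x_2,-x_4,z',z,H')$, and so yields two more relations. The four together say that
\begin{align*}
(x_3\psi_j+x_4\psi'_j)\,(e^H+e^{-H}c_j)&=(e^H+e^{-H}c_j)\,z'(x_1\psi_j+x_2\psi'_j),\\
(x_2\psi'_j+zx_1\psi_{j+1})\,e^{H's_js_{j+1}}&=e^{H's_js_{j+1}}\,(x_4\psi'_j+zx_3\psi_{j+1}).
\end{align*}
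By (\ref{xg}), moving $\Psi_v(r)$ to the right of $V^{1/2}$ turns it into $\sum z^{j-1}(x_1\psi_j+x_2\psi'_j)$. The two rules then carry it through $U_0$. After the factor $V'_m$, site $m$ is left with $(zz')^{m-1}(x_1\psi_m+x_4\psi'_m)$, which commutes with all later factors. The sum of these terms is $\Psi_0(r-v/2)$.

For finite $L$ the rules fail at the outer end of each row. Take $r$ real, so that $|z'|=1$ and $|z|<1$. Each error is $O(|z|^L)$ times the product $U$ with one operator inserted. For $T>T_c$ this operator is $\psi'_L=-\Pi s_L$. There $\Pi$ commutes with every factor, and the factors have non-negative entries in the basis where the $s_j$ are diagonal. For $T<T_c$ it is $\Pi$, and the factors have non-negative entries in the basis where the $c_j$ are diagonal. In neither case can the insertion increase the Hilbert--Schmidt norm. Thus, uniformly for real $r$,
\begin{equation}\label{inter}
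\|\Psi_v(r)\,U-U\,\Psi_0(r-v/2)\|_{HS}\le Ce^{-\gamma L}\|U\|_{HS}.
\end{equation}

\subsection{The limit of $L$ large}

The matrix $U$ is a product of exponentials of quadratic forms in the spinors. Diagonalizing $UU^T$ by Kaufman's method \cite{Kau} gives its singular value decomposition
\begin{equation}\label{svd}
U=\lambda\sum_J\Big(\prod_{\nu\in J}\lambda_\nu\Big)\,|J\rangle\langle J|',\qquad
|J\rangle=\prod_{\nu\in J}\tb_\nu^T\,|\Omega\rangle,\qquad |J\rangle'=\prod_{\nu\in J}\tb_\nu'^T\,|\Omega'\rangle .
\end{equation}
Here $J$ runs over the subsets of the first $L$ elements of $\cN$, and the $\lambda_\nu\in(0,1)$ are non-increasing. The $\tb_\nu,\tb'_\nu$ are real spinors, and are fermion annihilation operators for $\Omega,\Omega'$ respectively. For $T<T_c$ the operators $\tb_0,\tb'_0$ that multiply $|J\rangle,|J\rangle'$ by $(-1)^{\#J}$ are also spinors.

Call a vector \emph{positive} if its entries are non-negative in both the $s$-basis and the $c$-basis. By the Perron--Frobenius theorem we may take $\Omega$, $\Omega'$ and $V^{-1/2}\Omega$ to be positive. Any product of the $\psi_j,\psi'_j$ is, up to sign, a product of $s_j$'s times a product of $c_j$'s. Removing first the former and then the latter, we see that for positive vectors
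\begin{equation}\label{pos}
|\langle\Omega_1|X_1\cdots X_n|\Omega_2\rangle|\le\|X_1\|_1\cdots\|X_n\|_1\,\langle\Omega_1|\Omega_2\rangle .
\end{equation}

\begin{lemma}\label{lem:limit}
Uniformly in $L$, we have $\lambda_\nu\le Ce^{-\gamma\nu}$, and the $\ell^1$ norms of $\tb_\nu,\tb'_\nu$ are at most $C(1+|\log\lambda_\nu|)$. As $L\to\infty$, with suitable signs in (\ref{svd}),
\[
\lambda_\nu\to y_v^{\,\nu},\qquad \tb_\nu\to b_\nu(v),\qquad \tb'_\nu\to b_\nu(0)\quad\text{in }\ell^1,
\]
where $y_v=e^{i\pi v/2K}$. For $T<T_c$ the last two limits hold also for $\nu=0$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the space of pairs of spinors $(X,X')$ with $XU=UX'$, and $\mathcal P$ the orthogonal projection onto it. An orthogonal basis of $\mathcal G$ is
\begin{equation}\label{pairs}
(\tb_\nu,\lambda_\nu\tb'_\nu),\qquad(\lambda_\nu\tb_\nu^T,\tb_\nu'^T),\qquad(\tb_0,\tb'_0).
\end{equation}
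So the off-diagonal block $\mathcal P_{12}$ has these spinors as singular vectors. Its singular values are $\lambda_\nu/(1+\lambda_\nu^2)$, each twice, and for $T<T_c$ also $\frac12$.

We first show that the entries of $\mathcal P_{12}$ between sites $i$ and $j$ are at most $Ce^{-\gamma(i+j)}$. For $T>T_c$, let $|0\rangle$ be the vector annihilated by all $\eta_j$. Take matrix elements of $XU_0=U_0X'$ between $\langle0|\eta_i$ and $|0\rangle$, and between $\langle0|$ and $\eta_i^T|0\rangle$. This expresses the $\eta^T$-coefficients of $X$ and the $\eta$-coefficients of $X'$ in terms of the other $2L$ coefficients, which are therefore free coordinates. Up to sign, the multipliers are two-spin correlations in the octant with free boundaries.

For $T<T_c$, $U_0$ commutes with $\psi_1$. We treat the other $2L$ spinors in the same way, using the all-plus vector and its annihilators $\psi'_j+\psi_{j+1}$. The multipliers are now the relative weights for reversing an interval of boundary spins. These are two-spin correlations of the dual model.

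In both cases Griffiths' inequality bounds the multipliers by correlations of the infinite lattice above its critical temperature, and these decay exponentially \cite{ABF}. The factor $V^{1/2}$ acts on spinors site by site. So $\mathcal G$ is the range of a matrix $\mathcal M$ whose entries decay exponentially with distance along the two rays, and $\mathcal M^T\mathcal M$ is bounded above and below. The Neumann series for $(\mathcal M^T\mathcal M)^{-1}$ still converges after conjugation by a small exponential weight. Hence $\mathcal P=\mathcal M(\mathcal M^T\mathcal M)^{-1}\mathcal M^T$ also decays exponentially, as claimed.

The bound on $\lambda_\nu$ follows. So does the bound $C\min(1,e^{-\gamma j}/\lambda_\nu)$ on the coefficients of $\tb_\nu,\tb'_\nu$ at site $j$, and with it the bound on their $\ell^1$ norms.

By (\ref{svd}), the distance from $(X,X')$ to $\mathcal G$ is a constant times $\|XU-UX'\|_{HS}/\|U\|_{HS}$. Form the pairs (\ref{pairs}) with $b_\nu(v),b_\nu(0),y_v^{\,\nu}$ in place of $\tb_\nu,\tb'_\nu,\lambda_\nu$. The Fourier coefficients of (\ref{inter}) show that their distances from $\mathcal G$ tend to zero. The map $(X,X')\to(X^T,-X'^T)$ takes $\mathcal G$ onto $\mathcal G^\perp$, and these pairs with their images form an orthogonal basis of $\ell^2\oplus\ell^2$. So $\mathcal P$ converges strongly to the projection onto the span of the pairs, and by the uniform decay $\mathcal P_{12}$ converges in norm.

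The numbers $y_v^{\,\nu}$ are distinct, and the diagonal block of $\mathcal P$ distinguishes $\tb_\nu$ from $\tb_\nu^T$. This proves the limits, apart from the sign when $\nu=0$. That sign is right because $\frac12\{\psi_1,\tb_0\}=\langle\Omega|s_1|\Omega\rangle\ge0$, while $\{\psi_1,b_0\}$ is a positive multiple of the mean of $\eD/N$ over real $r$. The same applies on the diagonal ray.
\end{proof}

Now join $n\le7$ octants into a wedge, with fields $h,h'$ on the two bounding rays. Its partition function is $\langle h|U_1\cdots U_n|h'\rangle$. Here $\langle h|$ has entries $\exp(h\sum\sigma_j)$ on a diagonal ray, and is multiplied by the appropriate $V^{-1/2}$ on an axis. Along a subsequence of $L$ we can define
\[
\at{X_1\cdots X_m}_h=\lim\frac{\langle h|X_1\cdots X_m|\Omega\rangle}{\langle h|\Omega\rangle},\qquad B(J)=\Big\langle\prod_{\nu\in J}b_\nu^T\Big\rangle_h ,
\]
for spinors $X_i\in\ell^1$, where $\Omega$ is the adjacent leading singular vector. Indeed, (\ref{pos}) bounds the ratio by $\prod C\|X_i\|_1$ when $h\ge0$. For $T>T_c$ we have $\langle-h|=\langle h|\Pi$ and $\Pi\Omega=\Omega$, so the bound holds for negative $h$ too. Negating $h$ then multiplies $B(J)$ by $(-1)^{\#J}$.

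Insert (\ref{svd}) for each octant, and divide by the term in which every $J$ is empty. By (\ref{pos}) and Lemma~\ref{lem:limit}, each element $\nu$ of each $J$ contributes a factor at most $Ce^{-\gamma\nu}$, so we may take limits term by term. On an internal ray the two sets of modes have the same limit. The normalized scalar product of two states there tends to $1$ if their sets $J$ agree, and to $0$ if not. The product of the $y_v,y_{\bar v}$ over the octants is $y=q^{\theta/\pi}$. Thus
\begin{equation}\label{defW}
\frac{Z_{\rm wedge}}{\text{leading term}}\ \longrightarrow\ W=\sum_J B(J)\,B'(J)\prod_{\nu\in J}y^\nu .
\end{equation}
Since $|B(J)|\le\prod_{\nu\in J}C(1+\nu)$, this series converges for all $|y|<1$. If all eight octants are joined into a square, the same argument gives the limit $\prod_{\nu\in\cN}(1+q^{2\nu})$.

\section{The boundary vectors}\label{sec:bdy}

We give the formulae for a horizontal side. For a vertical side interchange $H,H'$ and use $\bar v$. For a diagonal side put $v=0$ and $t=1$. Let $\tau=t^{-1}\tanh h$, and suppose first that $h>0$.

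In the $c$-basis, $\langle h|$ is proportional to a tensor product of vectors $(1,\tau)$. Hence
\begin{equation}\label{site}
\langle h|(\tau^{-1}\eta_j^T+\tau\eta_j)=\langle h|c_1\cdots c_{j-1},\qquad
\langle h|(\tau^{-1}\eta_j^T-\tau\eta_j)=\langle h|c_1\cdots c_j .
\end{equation}
So $\langle h|$ is annihilated by $L$ independent combinations of the $\psi_j$, $\psi'_j$ and $\Pi$, and Wick's theorem applies to it. Put
\[
u_\nu=\at{b_\nu^T}_h,\qquad M_{\mu\nu}=\at{b_\mu^Tb_\nu^T}_h,\qquad R=M+uu^T .
\]
Then $B(J)$ is the pfaffian of $M$ restricted to $J$, bordered by $u$ if $\#J$ is odd.

Say that $X=\alpha\cdot b^T+\alpha'\cdot b+\alpha_0b_0$ has \emph{value} $\omega$ if $\at{XY}_h=\omega\at Y_h$ for all $Y$. Taking $Y=1$ and $Y=b_\nu^T$ gives
\begin{equation}\label{value}
\alpha_0+\alpha\cdot u=\omega,\qquad \alpha'=2\omega u-R^T\alpha .
\end{equation}
By (\ref{site}), $\tau^{-1}\eta_1^T+\tau\eta_1$ has value $1$. Subtracting consecutive relations in (\ref{site}) gives spinors of value $0$ with symbols $z^{j-1}f$, where
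\[
f(r)=(1-z)\,g(-r)-\tau^2(1+z)\,g(r).
\]
An even function of $r$ that is analytic near $\mathbb A$ is a power series in $z$ with radius of convergence greater than one. So $f$ times any such function is the symbol of a spinor of value $0$.

To factorize $f$, we use
\begin{equation}\label{idents}
\frac{1-z}{1+z}=\frac{1+\kappa\eS_0^2}{1-\kappa\eS_0^2}\;\frac{1-\kappa\eS^2}{1+\kappa\eS^2},\qquad
\frac{1-\kappa\eS^2}{\eD+i\kappa\eS\eC}=\frac{\eD-i\kappa\eS\eC}{1+\kappa\eS^2}=\frac{\eD(r+\frac12iK')}{(1+\kappa)^{1/2}} .
\end{equation}
By (\ref{halfv}), the definition (\ref{defa}) says that $\eD(a)^2=(1+\kappa)\tau^2(1-\kappa\eS_0^2)/(1+\kappa\eS_0^2)$. It follows that
\begin{equation}
f=\text{const}\times N^{-2}(1+\kappa\eS^2)(\eD+i\kappa\eS\eC)\,\{\eD(r+\half iK')^2-\eD(a)^2\}.
\end{equation}
The poles of $f$ are symmetric under $r\to-r$ and lie outside $\mathbb A$. Up to powers of $q^2$, its zeros are
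\begin{equation}\label{zeros}
\zeta=A/p,\qquad 1/(pA),\qquad 1/p,\qquad -p^{-\epsilon}.
\end{equation}

As $h$ increases from zero below $T_c$, $A$ moves from $-1/q$ to $-1$, then round the unit circle to $1$, and then along the positive axis. Above $T_c$ it does the same, starting from $-1$. When $h=\infty$, (\ref{xg}) gives $f(v/2)=0$, so the path ends at $A=1/(py_v)$.

This gives the convergence of $w$. For $T>T_c$, $y$ is at most the product of the numbers $y_v$, $y_{\bar v}$ or $1$ that belong to the two sides. So $yq|AA'|$, $yp|A|$ and $yp|A'|$ are all less than one, and both series converge. For $T<T_c$ the quantity $[A^m][A'^m]/[q^m]-\phi_m\phi'_m$ is bounded, because $[p^m]^2=[q^m]+2$ and $|[A^m]|\le[q^m]$. When $a'=a$ it equals $\phi_{2m}-\phi_m^2$. The combined terms of $w$ are therefore $O(y^m)$.

Define $\Gamma(x)=(qx;q^2)/(x;q^2)$, let $\nu_0$ be the least element of $\cN$, and put
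\begin{equation}
\phi(\zeta)=\exp\sum_{m\ge1}\frac{\phi_m\zeta^m}{m}=\Gamma(pA\zeta)\,\Gamma(p\zeta/A)\,\Gamma(p\zeta)\,\Gamma(-p\zeta)^\epsilon,\qquad F_0=\frac{\zeta^{-\nu_0}}{\phi(\zeta)} .
\end{equation}
Let $\Lambda(a)$ be the span of the Laurent series $F_0\,[\zeta]^n$, $n\ge0$. We write $\CT$ for the constant term in $\zeta$.

\begin{lemma}\label{lem:bdy}
The space $\Lambda(a)$ has the basis
\begin{equation}\label{basis}
e_\mu\zeta^{-\mu}-u_\mu e_0-\sum_{\nu\in\cN}R_{\mu\nu}e_\nu\zeta^\nu,\qquad\mu\in\cN .
\end{equation}
Also, $u_\nu/e_\nu$ is the coefficient of $\zeta^\nu$ in
\begin{equation}\label{rho0}
\rho_0=e_0^{-1}(1-\zeta^2)\phi(\zeta)\quad(T<T_c),\qquad
\rho_0=n_0[A^{1/2}]\,\frac{\zeta^{1/2}(1-\zeta^2)\phi(\zeta)}{(1+p\zeta)(1+\zeta/p)}\quad(T>T_c),
\end{equation}
where $n_0$ depends only on $k$.
\end{lemma}

\begin{proof}
Since $\eS\at\zeta$ is proportional to $\zeta^{-1/2}\Gamma(q/\zeta)/\Gamma(\zeta)$,
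\[
F_0(\zeta)/F_0(1/\zeta)=\text{const}\times\eS\at{pA\zeta}\,\eS\at{p\zeta/A}\,\eS\at{p\zeta}\,\eS\at{-p\zeta}^\epsilon .
\]
By (\ref{zeros}) this elliptic function has the same zeros and poles as $f(r)/f(-r)$. For generic $a$ both equal $1$ at $r=0$. So they coincide, and $F_0/f$ is even.

Let $T<T_c$ and $h>0$. Then $F_0$ is analytic near $\mathbb A$ and vanishes at the zeros of $f$ there, with multiplicity. So every element of $\Lambda(a)$ is the symbol of a spinor of value $0$. Their vectors $\alpha$ run through all finite sequences, and (\ref{value}) gives (\ref{basis}).

If $h=0$, in either phase, then $\langle h|\eta_j^T=0$. We may therefore use $g(-r)=f/(1-z)$ in place of $f$. Its zeros are $1/p$ and $-p^{\epsilon}$. With $A=-1/q$ below $T_c$, or $A=-1$ above, $F_0$ is analytic near $\mathbb A$ and vanishes at these points. The same argument applies.

Let $T>T_c$ and $h>0$. Now $F_0$ has a pole at $-1/p$ and lacks the zero at $-p$. The argument applies only to the subspace $\Lambda_0=([\zeta]+[p])\Lambda(a)$, of codimension one. Since there is a spinor of value $1$, we have $u\ne0$. So the vectors $\alpha$ from $\Lambda_0$ are exactly the finite sequences orthogonal to $u$.

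Let $\alpha_*,\alpha'_*$ be the coefficient vectors of $F_0$. We must show that $d=\alpha'_*+R^T\alpha_*$ is zero. For $p'<p$ the function $F_0([\zeta]+[p])/([\zeta]+[p'])$ is the symbol of a spinor of value $0$. This spinor anticommutes with any spinor $X$ that has a value $\omega$, since the anticommutator is a scalar with expectation zero. If $\hat X$ is analytic near $\mathbb A$, we may let $p'\to p$. Using (\ref{value}) and $R+R^T=2uu^T$, we get
\[
0=\alpha\cdot\alpha'_*+\alpha'\cdot\alpha_*=\alpha\cdot d+2(\omega-\alpha\cdot u)(\alpha_*\cdot u)=\alpha\cdot d .
\]
Taking $\hat X\in\Lambda_0$ shows that $d$ is a multiple of $u$. Taking $X=\tau^{-1}\eta_1^T+\tau\eta_1$, for which $\alpha\cdot u=1$, shows that $d=0$.

Finally, $\CT(F\rho_0)=0$ for $F\in\Lambda(a)$ below $T_c$, and for $F\in\Lambda_0$ above. This is because $F\rho_0$ is then a Laurent polynomial, odd under $\zeta\to1/\zeta$. Comparing with (\ref{value}) gives (\ref{rho0}), up to a factor when $T>T_c$. That factor is fixed up to sign by
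\[
u_{1/2}^2=R_{1/2,1/2}=\phi_1=[A^{1/2}]^2/[p].
\]
The condition $\alpha\cdot u=1$ just used shows that $u$ is continuous on the connected set $h>0$, $v\in[0,iK')$. So the sign is the same for every side. Negating $h$ negates both $u$ and $A^{1/2}$ and leaves $R$ unchanged, so the lemma holds also for $h<0$.
\end{proof}

Thus $B(J)$ depends only on $k$ and $a$, and not on the subsequence. It is a Laurent polynomial in $A^{\nu_0}$, unchanged when $A^{\nu_0}$ is inverted. We use this to define $R$, $u$ and $B(J)$ for complex $a$.

We need one more fact. Summing (\ref{site}) gives, for $|z|<1$, a spinor
\[
\sum_jz^{j-1}\{(1-z)\eta_j^T+\tau^2(1+z)\eta_j\}
\]
of value $\tau$. Take $1<A<1/(py_v)$. The zero $r_0=-a-\frac12iK'$ of $f$ then lies inside $\mathbb A$, and $\Psi_v(r_0)$ is $g/(1-z)$ times this spinor. By (\ref{idents}), $\tau g/(1-z)=1$ at $r_0$. The symbol of $\Psi_v(r_0)$ is $\eD(r-r_0)$, so
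\begin{equation}\label{one}
\text{the coefficients of the symbol }\eD\at{pA\zeta}\text{ satisfy (\ref{value}) with }\omega=1.
\end{equation}
Here $\alpha_\mu=O(|A|^{-\mu})$. By Lemma~\ref{lem:bdy} and $R+R^T=2uu^T$, the exponential growth rate in $\mu$ of $u_\mu$ and of $R_{\mu\nu}$ is at most $\max(1,q|A|)$. So (\ref{one}) extends analytically to all $|A|>1$.

\section{Calculation of $W$}\label{sec:W}

We show that $W=e^w$ as power series in $y^{\nu_0}$. Both sides converge up to the physical value of $y$, so they are then equal there. In this section $y,A,A'$ are independent variables.

\subsection{Reduction to a determinant and an integral}

Let $Y=\mathrm{diag}(y^\nu)$. Write $M_1,R_1,u_1$ for the quantities of the first side, and $M_2,R_2,u_2$ for $YM'Y$, $YR'Y$, $Yu'$. To any finite order in $y$ the following is finite-dimensional algebra.

We use the identity $\sum_J\mathrm{Pf}(M_1)_J\,\mathrm{Pf}(M_2)_J=\det(1-M_1M_2)^{1/2}$ for antisymmetric matrices \cite{Ste}. Applying it to the bordered matrices and eliminating the border gives
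\[
W^2=(1+\varrho)^2\det(1-M_1M_2),\qquad \varrho=u_1^T(1-M_2M_1)^{-1}u_2 .
\]
The matrices $(1-M_2M_1)^{-1}M_2$ and $(1-M_1M_2)^{-1}M_1$ are antisymmetric, so the two rank-one changes $M_i\to R_i$ give
\[
\det(1-R_1R_2)=(1-\varrho^2)\det(1-M_1M_2).
\]
Suppose that vectors $\xi,\xi'$ and numbers $j_1,j_2$ satisfy
\begin{equation}\label{system}
\xi=R_1\xi'+j_1u_1,\qquad \xi'=R_2\xi+j_2u_2 .
\end{equation}
The same antisymmetry gives $u_1\cdot\xi'=\varrho\,(j_2+u_2\cdot\xi)$ and $u_2\cdot\xi=\varrho\,(j_1+u_1\cdot\xi')$. Put
\[
I_1=j_1+2u_1\cdot\xi',\qquad I_2=j_2+2u_2\cdot\xi .
\]
Then $(1-\varrho)(I_1+I_2)=(1+\varrho)(j_1+j_2)$, and hence
\begin{equation}\label{Wsq}
(j_1+j_2)\,W^2=(I_1+I_2)\det(1-R_1R_2).
\end{equation}

We can solve (\ref{system}) explicitly. Let $\phi'$ be the function $\phi$ of the second side, and set
\begin{equation}
\Phi(\zeta)=\prod_{n\ge0}\phi(y^{2n}\zeta)\,\phi(y^{2n+2}/\zeta)\,\phi'(y^{2n+1}\zeta)\,\phi'(y^{2n+1}/\zeta).
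\end{equation}
Then $\Phi/\phi(\zeta)$ is unchanged by $\zeta\to1/\zeta$, and $\Phi/\phi'(y/\zeta)$ by $\zeta\to y^2/\zeta$. Define
\begin{equation}\label{rho}
\rho=\vartheta(\zeta^2;y^2)\,\Phi(\zeta)\times
\begin{cases}
e_0^{-1}(y^2;y^2),&T<T_c,\\[4pt]
n(y)\,\dfrac{(\zeta/A)^{1/2}\,\vartheta(-A;y^2)\,\vartheta(-yA';y^2)}{\vartheta(-p\zeta;y^2)\,\vartheta(-\zeta/p;y^2)},&T>T_c.
\end{cases}
\end{equation}
In both phases $\rho=\rho_0G$, where $G$ is a power series in $y$ whose coefficients are polynomials in $[\zeta]$. Above $T_c$, the value of $G$ at $\zeta=-p$ is independent of $A,A'$, because $[(-p)^m]\phi_m=(-1)^m[A^m]+\text{const}$. We choose $n(y)$ to make this value $1$.

Fix a large $A_0$, and work in the domain
\[
\mathcal D:\qquad |A|>A_0,\quad |A'|>A_0,\quad |Q|<1/q,\qquad\text{where }Q=yAA' .
\]
There $\rho$ is analytic in the annulus $|ypA'|<|\zeta|<1/|pA|$. Write its Laurent series as
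\[
\rho=\xi_0/e_0+\sum_{\nu\in\cN}(\xi_\nu\zeta^\nu+\xi'_\nu\zeta^{-\nu})/e_\nu,\qquad\text{so that}\qquad \CT(\hat X\rho)=\alpha\cdot\xi+\alpha'\cdot\xi'+\alpha_0\xi_0 .
\]

Let $F\in\Lambda(a)$. Below $T_c$, $F\rho$ is odd under $\zeta\to1/\zeta$, so its constant term is zero. Above $T_c$, take $[\zeta]$ as the variable of integration. The only residue is at $[\zeta]=-[p]$, where $G=1$, so $\CT(F\rho)=\CT(F\rho_0)$. Next let $F\in\Lambda(a')$. In both phases $F(y/\zeta)\rho(\zeta)$ is odd under $\zeta\to y^2/\zeta$, and its constant term is zero.

Applied to the bases (\ref{basis}), these statements are the equations (\ref{system}), with
\[
j_1=j_2=\xi_0\quad(T<T_c),\qquad j_1=1,\ j_2=0\quad(T>T_c).
\]
In Appendix~B we show that
\begin{equation}\label{det}
\det(1-R_1R_2)=j_1\Delta .
\end{equation}
So (\ref{Wsq}) becomes
\begin{equation}\label{WI}
W^2=\Delta\,I,\qquad I=\half(I_1+I_2)\quad(T<T_c),\qquad I=I_1+I_2\quad(T>T_c).
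\end{equation}
By (\ref{one}) and (\ref{system}), order by order in $y$,
\begin{equation}\label{ints}
I_1=\oint\eD\at{pA\zeta}\,\rho\,\frac{d\zeta}{2\pi i\zeta},\qquad I_2=\oint\eD\at{ypA'/\zeta}\,\rho\,\frac{d\zeta}{2\pi i\zeta}.
\end{equation}
The first contour is just inside the outer edge of the annulus, and the second is just outside its inner edge. It remains to prove that $I=e^\Sigma$.

\subsection{The reflection and exchange relations}

By (\ref{ints}), $Ie^{-\Sigma}$ is analytic in $\mathcal D$. By (\ref{WI}), the coefficients of its expansion in $y$ are Laurent polynomials, unchanged by each of the \emph{reflections} $A\to1/A$ and $A'\to1/A'$. We claim that near $|Q|=1$ it is also unchanged by the \emph{exchange}
\begin{equation}\label{exch}
(A,A')\ \to\ \big(1/(yA'),\ 1/(yA)\big).
\end{equation}
It is enough to check this for positive $y,A,A'$. Put $\tilde A=1/(yA')$. The exchange swaps $A$ with $\tilde A$, and inverts $Q=A/\tilde A$.

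When $Q$ is near $1$, the integrals (\ref{ints}) can be taken over the same circle. Let $\Theta\at x=\vartheta(qx;q^2)$ and $\eE=\eD\,\Theta^2$. Jacobi's formulae for $\eD(r+r')+\eD(r-r')$ and $\Theta(r+r')\Theta(r-r')$ give
\begin{equation}
\eD\at{pA\zeta}+\eD\at{p/(\tilde A\zeta)}=\text{const}\times\frac{\eE\at{pQ^{1/2}}\;\eE\at{(A\tilde A)^{1/2}\zeta}}{\Theta\at{pA\zeta}\;\Theta\at{\tilde A\zeta/p}},
\end{equation}
where the constant depends only on $k$.

The function $\Phi/(\Theta\at{pA\zeta}\Theta\at{\tilde A\zeta/p})$ is symmetric in $A,\tilde A$. To see this, note that the coefficient of $\zeta$ in its logarithm is, apart from terms independent of $A,\tilde A$,
\[
\frac{A+A^{-1}+\tilde A^{-1}+y^2\tilde A}{[p](1-y^2)}+\frac{q\,(pA+\tilde A/p)}{1-q^2}.
\]
This is symmetric because $1/[p]=q(1/p-p)/(1-q^2)$. The same identity deals with $\zeta^{-1}$. For $\zeta^{\pm m}/m$, every variable is raised to the power $m$.

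The only unsymmetric factors left in $I$ are $\eE\at{pQ^{1/2}}$ and, above $T_c$, the factor
\[
A^{-1/2}\vartheta(-A;y^2)\vartheta(-1/\tilde A;y^2)=Q^{1/4}\,(A\tilde A)^{-3/4}\vartheta(-A;y^2)\vartheta(-\tilde A;y^2)
\]
in (\ref{rho}). From the product expansions of $\dn$ and $\cn$, $I$ is therefore a symmetric function times
\[
\vartheta(q^3Q;q^4)\quad(T<T_c),\qquad \vartheta(-pQ^{1/2};q^2)\,\vartheta(p^3Q^{1/2};q^2)\quad(T>T_c).
\]
In each case the logarithm of this factor is $\sum_{\nu\in\cN}Q^\nu/(\nu[q^\nu])$, plus a function unchanged by $Q\to1/Q$. By (\ref{Sigma}), $\Sigma$ is the same sum plus a function unchanged by the exchange. This proves the claim.

Suppose that $Ie^{-\Sigma}$ contains a monomial $y^lA^iA'^j$ with $(i,j)\ne(0,0)$, and choose one with $l$ as small as possible. By the reflections we may take $i,j\ge0$. By the exchange it also contains $y^{l-i-j}A^{-j}A'^{-i}$, which is a contradiction. Hence
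\[
I=c(y)\,e^\Sigma,\qquad c(0)=1 .
\]

Above $T_c$ we have $I=(1+\varrho)/(1-\varrho)$. Negating $A^{1/2}$ negates both $\varrho$ and $\Sigma$. So $c=1/c$, and $c=1$.

Below $T_c$, let $Q\to1/q$. The contours in (\ref{ints}) are pinched between the poles at $1/(pA)$ and $ypA'$, where both factors $\eD$ tend to $1$. So $(1-qQ)I$ tends to the value of
\[
(1-pA\zeta)(1-ypA'/\zeta)\,\rho\qquad\text{at}\qquad \zeta=1/(pA),\quad A'=1/(qyA).
\]
Average the logarithm of this value over $\arg A$, and discard terms independent of $y$. With $\sigma=\sum_m y^{2m}/\{m(1-y^{2m})\}$, the factor $\Phi$ contributes $2\sigma$, the factor $(y^2;y^2)$ contributes $-\sigma$, and $\vartheta(\zeta^2;y^2)$ contributes nothing. The same average of $\Sigma+\log(1-qQ)$ is $\sigma$. So $c$ is independent of $y$, and again $c=1$.

We have proved that $W=e^{w(\theta;a,a')}$.

\section{The corner free energy}\label{sec:corner}

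Appendix~A shows that $-\beta f_c$ is $\delta\log2$ plus a sum of constants $\mathcal C$, one for each corner. Each $\mathcal C$ depends only on the directions and fields of the two sides, and is zero for a $180^\circ$ corner with equal fields. We have to relate these constants to $w$.

The wedges in (\ref{defW}) are themselves polygons of our type, with $\delta=0$. The logarithm of the leading term in (\ref{defW}) is a sum of one term for each octant and one for each ray. The same is true of the bulk and surface terms of the wedge, and of the constants of its outer corners. Only finitely many fields occur in $P$, so sums of this kind form a finite-dimensional space of functions of the wedge. Such a space is closed under limits.

It follows that $\mathcal C-w$, for the corner at the apex, is also such a sum. Absorb the term of each internal ray into the octant that follows it. For the wedge from the polar direction $\varphi$ anticlockwise to $\varphi'$, we obtain
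\begin{equation}\label{additive}
\mathcal C=w(\theta;a,a')+m(\varphi')-m(\varphi)+e(\varphi,h)+e'(\varphi',h'),
\end{equation}
where $e,e'$ have period $2\pi$. We include in this argument the complete square, which has no corner at its centre. It gives
\begin{equation}\label{period}
m(\varphi+2\pi)-m(\varphi)=-\sum_{\nu\in\cN}\log(1+q^{2\nu}).
\end{equation}

Now follow a boundary curve of $P$ with the interior on the left, and let side $j$ have direction $\varphi_j$. The corner at the end of this side is the wedge from $\varphi_{j+1}$ to $\varphi_j+\pi$. The half-plane of the side is the wedge from $\varphi_j$ to $\varphi_j+\pi$, and has $\mathcal C=0$. Sum (\ref{additive}) over the corners and subtract its sum over the half-planes. The terms $e,e'$ cancel, leaving
\[
\sum\mathcal C=\sum_{\rm corners}w(\theta;a,a')-\sum_{\rm sides}w(\pi;a,a)+\sum_j\{m(\varphi_j)-m(\varphi_{j+1})\}.
\]
The direction turns through $2\pi$ round the outer curve, and through $-2\pi$ round each hole. With (\ref{period}) this gives (\ref{main}), and completes the proof of the theorem.

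Since $\sum(\pi-\theta)=2\pi\chi$, we can share out (\ref{main}), apart from $\delta\log2$, by giving each corner the free energy
\begin{equation}\label{single}
-\beta f_\theta=w(\theta;a,a')-\half w(\pi;a,a)-\half w(\pi;a',a')+\frac{\pi-\theta}{2\pi}\sum_{\nu\in\cN}\log(1+q^{2\nu}).
\end{equation}
As Baxter observed for the triangular lattice \cite{Bax20}, only the totals round closed polygons are fixed by $Z$. Note that the anisotropy enters (\ref{single}) only through $\theta$, $a$ and $a'$.

\subsection{Free boundaries}

When both fields vanish, $A=A'=-1/q$ below $T_c$, and $A=A'=-1$ above. Then
\begin{align}
w&=\sum_{m\ge1}\log(1+y^m)-2\sum_{m\ \rm odd}\frac{q^my^m}{m(1+q^m)^2(1-y^m)}&&(T<T_c),\\
w&=\sum_{m\ge1}\frac{q^m(1-q^m+q^{2m})\,y^{2m}}{m(1+q^{2m})^2(1-y^{2m})}&&(T>T_c).
\end{align}
For the rectangle below $T_c$, we use the identity $(-p;p^2)^4(-q^2;q^2)=(1+k)^{5/8}(1-k)^{-3/8}$ and find
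\[
-\beta f_c=\log2+\frac18\log\frac{(1+k)^5}{(1-k)^3}-8\sum_{m\ \rm odd}\frac{q^{3m/2}}{m(1+q^m)^2(1-q^m)} .
\]
This is the result of \cite[\S6.1]{Bax17}. The re-entrant right angle is obtained by taking $y=q^{3/2}$ instead of $q^{1/2}$ in (\ref{single}).

As checks, take $H=H'$. At low temperatures a free $270^\circ$ corner has $-\beta f_\theta=-e^{-8H}-3e^{-12H}+\cdots$. At high temperatures a free triangle with two sides along the axes has $-\beta f_c=x^4+6x^6+\frac{65}2x^8+\cdots$, where $x=\tanh H$. Both agree with direct enumeration. As $H\to0$ with fixed fields, a $90^\circ$ corner gives $\log(1+\tanh h\tanh h')$, as it must for a single spin that receives both fields.

\section{Critical behaviour}

Let $T\to T_c$ with the fields and the ratio $H/H'$ fixed, and put $q=e^{-x}$. Then $x\to0$ and $x\log|T-T_c|\to-\pi^2$. For a side with $h>0$, $a$ stays bounded while $K\to\infty$, so $A^\nu\to1$. For a free side $A\to-1$.

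The bounds in section~\ref{sec:bdy} show that the $m$th term of $xw$ is $O(m^{-2})$, uniformly in $x$. So we may take limits term by term, and find
\[
x\,w(\theta;a,a')\to\frac{\pi^3}{\theta}\Big(\frac1{48}-\hat h\Big),\qquad x\sum_{\nu\in\cN}\log(1+q^{2\nu})\to\frac{\pi^2}{24}.
\]
Here $\hat h=0$ if both fields vanish or both have the same sign, and $\hat h=\frac1{16}$ if just one vanishes. If they have opposite signs, which we allow only above $T_c$, then $\hat h=\frac12$. From (\ref{single}),
\begin{equation}
\frac{-\beta f_\theta}{\log(1/|T-T_c|)}\ \to\ \frac1{48}\Big(\frac\pi\theta-\frac\theta\pi\Big)-\frac{\pi\hat h}{\theta}.
\end{equation}
The first term is the coefficient predicted by Cardy and Peschel \cite{CP} for central charge $\frac12$, with the correlation length in place of the size of the system. The three values of $\hat h$ are the conformal weights of the Ising model.

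\section{Summary}

We have found the constant term (\ref{main}) of $\log Z$ for the non-critical Ising model on every polygon bounded by lattice axes and diagonals, with a field on each side. Baxter's corner free energy is the case $\theta=\pi/2$, $h=h'=0$, $T<T_c$.

Three cases are not covered. One is $T=T_c$. Another is that of fields of both signs below $T_c$, where interfaces can cross the polygon and the locality proved in Appendix~A fails. The third is that of sides with other slopes. Our calculation depends on translation along a side being represented by an elliptic function $z$ of order two, so that each wave is reflected into just one other. For other slopes the order is higher, and we do not know whether there is a closed formula.

\appendix

\section{The form of the expansion}

Call an edge or a non-zero field term a \emph{bond} $e$, with coefficient $J_e$ and spin product $\sigma_e$. A field term is regarded as an edge to a ghost spin fixed at $+1$. In this appendix $t$ is a factor multiplying every $J_e$. Integrating the derivative of $\log Z$ gives
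\begin{align}
\log Z&=(\text{number of sites})\log2+\sum_eJ_e\int_0^1\at{\sigma_e}_t\,dt&&(T>T_c),\label{A1}\\
\log Z&=\delta\log2+\sum_eJ_e\Big\{1+\int_1^\infty(1-\at{\sigma_e}_t)\,dt\Big\}&&(T<T_c).\label{A2}
\end{align}

\begin{lemma}\label{lem:local}
Let $r\le L/C$. Fixing to $+1$ all the spins at distance more than $r$ from $e$ changes $\at{\sigma_e}_t$ by at most $Ce^{-\gamma r}$, uniformly over the range of integration.
\end{lemma}

\begin{proof}
Above $T_c$, the magnetization at the centre of a box of radius $r$ with plus boundary is at most $Ce^{-\gamma r}$ \cite{ABF}. Ding, Song and Sun \cite[Theorem 1.1]{DSS} proved that in any finite ferromagnet, the difference between the magnetizations of a site under plus and minus boundary conditions is greatest when the external field vanishes identically. With Griffiths' inequality and a monotone coupling, this proves the lemma for $T>T_c$.

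For $T<T_c$ we use the random-cluster representation \cite{Gri}, with the ghost as an extra vertex. By monotonicity we may shrink the region of unfixed spins to a disc, half-disc or sector of radius comparable to $r$, with $e$ in its inner half. Call this the window. A \emph{closed path} is a path of interior faces that crosses only closed edges. By duality and the bound just quoted, a closed path joins the centre of a box of radius $l$ inside $LP$ to its boundary with probability at most $Ce^{-\gamma l}$, whatever the configuration outside the box.

We must also control closed paths near a side. Take a narrow triangle with its apex on the side, pointing inwards. A closed path that crosses it at height $x$ has diameter at least a constant times $x$. Summing the last bound over heights, with probability at least $\frac12$ there is no such path above a fixed height. The finitely many edges below that height can be opened at bounded cost. So the apex is joined to the base with probability bounded below, whatever the height of the triangle and the configuration outside a slightly larger one.

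A closed path of diameter $l/100$ either reaches distance $\sqrt l$ from the boundary, or crosses of order $\sqrt l$ disjoint triangles of height $\sqrt l$. Divide $LP$ into blocks of side $l$, and call a block good if no closed path of diameter $l/100$ comes within distance $2l$ of it. A block is then good with probability $1-O(l^2e^{-\gamma\sqrt l})$, whatever the configuration beyond distance $4l$. For large fixed $l$, the good blocks therefore dominate independent site percolation of density close to one \cite{LSS}. The large open clusters in adjacent good blocks are joined, and they touch any side that passes through those blocks.

By Peierls' argument, except with probability $Ce^{-\gamma r}$ there is an open path separating $e$ from the exterior of the window, which is joined from outside to at least $L/C$ sites of each side. Given the lattice edges, each ghost bond is open with conditional probability bounded below. So if any field is positive, we may also suppose that the path is joined to the ghost from outside.

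Couple the two measures monotonically, exploring inwards as far as the outermost open separating path. On the event just described their conditional laws inside that path coincide, which proves the lemma.
\end{proof}

In (\ref{A2}), Griffiths' inequality gives $0\le1-\at{\sigma_e}_t\le2e^{-2tJ_e}$. The geometric mean of this bound and that of Lemma~\ref{lem:local} is integrable in $t$. So in both phases the contribution of $e$ to $\log Z$ is determined, to within $Ce^{-\gamma r}$, by the lattice within distance $r$ of it. In particular it has limits for the plane, for each half-plane and for each wedge.

Subtract from each contribution its value for the plane, and then the excess for the half-plane of each side. What remains is exponentially concentrated at the corners. The numbers of sites and bonds, in total and at a given distance from a given side, are linear in the area and the side lengths, apart from terms determined at the corners. This proves (\ref{form}), with $-\beta f_c=\delta\log2+\sum\mathcal C$ as stated in section~\ref{sec:corner}.

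\section{Calculation of $\det(1-R_1R_2)$}

We use Schur functions \cite{Mac}, in a way similar to the treatment of free boundaries in \cite{BBBV}. Here $\lambda$ denotes a partition, and $\pi_m=\sum_jx_j^m$. The factors $e_\nu$ in (\ref{basis}) cancel from the determinant, so we omit them.

Consider a space of series with basis $F_\mu=\zeta^{-\mu}-\sum_\nu X_{\mu\nu}\zeta^\nu$, where $\mu,\nu$ are positive half-integers. Using the first $n$ basis elements and variables $x_1,\dots,x_n$, expansion by rows gives
\[
\mathcal T:=\frac{\det F_\mu(x_j)}{\det x_j^{-\mu}}=\sum_\lambda(-1)^{\sum(\mu_i+1/2)}\det(X_{\mu_i\nu_j})\,s_\lambda(x),
\]
where $\lambda$ has Frobenius coordinates $(\nu_i-\frac12\,|\,\mu_i-\frac12)$. Take two such spaces and expand the determinant in minors. Since negating every $\pi_m$ takes $s_\lambda$ to $(-1)^{|\lambda|}$ times the Schur function of the conjugate partition,
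\begin{equation}\label{hall}
\det(1-XYX'Y)=\big\langle\mathcal T(\pi_m),\ \mathcal T'(-y^m\pi_m)\big\rangle .
\end{equation}
This is the scalar product in which the $s_\lambda$ are orthonormal.

For the span of $\zeta^{-1/2}[\zeta]^i/\phi(\zeta)$, $i\ge0$, both determinants in $\mathcal T$ are of Vandermonde type. So
\begin{equation}\label{tau}
\mathcal T=\prod_j\frac1{\phi(x_j)}\prod_{i<j}(1-x_ix_j)=\exp\sum_m\frac{l_m\pi_m-\pi_m^2/2}{m},\qquad l_m=\frac{1+(-1)^m}2-\phi_m .
\end{equation}
The scalar product factorizes over $m$, with $\at{\pi_m^i,\pi_m^j}=\delta_{ij}m^ii!$. Mehler's formula then evaluates (\ref{hall}) as
\[
\prod_m(1-y^{2m})^{-1/2}\exp\Big\{-\frac{2y^ml_ml'_m+y^{2m}(l_m^2+l_m'^2)}{2m(1-y^{2m})}\Big\}.
\]
The factors independent of $\phi,\phi'$ cancel, and the rest is $\Delta$. This holds for arbitrary coefficients $\phi_m,\phi'_m$. It proves (\ref{det}) for $T>T_c$.

For $T<T_c$ apply (\ref{hall}) to the spaces $\zeta^{-1/2}(\mathbb C\oplus\Lambda(a))$ and $\zeta^{1/2}\Lambda(a')$. The first row of $X$ is zero and the shifts in the powers of $y$ cancel, so the left side is again $\det(1-R_1R_2)$. The second space has the function (\ref{tau}), with $\phi'$ for $\phi$.

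For the first space, removing a factor $x_j^{-3/2}/\phi(x_j)$ from each column leaves the rows $x\phi(x),1,[x],\dots,[x]^{n-2}$. Their determinant is a Vandermonde determinant times the divided difference of $x\phi(x)$ with respect to $[x]$. Writing the divided difference as a contour integral, we find that $\mathcal T$ is (\ref{tau}) multiplied by
\[
\CT\ \frac{(1-\zeta^2)\,\phi(\zeta)}{\prod_j(1-x_j\zeta)(1-x_j/\zeta)} .
\]
The denominator has the effect of replacing $\phi_m$ by $\phi_m-[\zeta^m]$ in (\ref{tau}). By (\ref{Delta}), this multiplies $\Delta$ by
\[
(y^2;y^2)\,(y^2\zeta^2;y^2)\,(y^2\zeta^{-2};y^2)\,\Phi(\zeta)/\phi(\zeta).
\]
Hence $\det(1-R_1R_2)=\Delta\,\CT(e_0\rho)=\Delta\,\xi_0$, which is (\ref{det}).

\end{document}
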